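# On Metric Peripatetic Salesman Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the metric $m$-peripatetic salesman problem ($m$-PSP), the input is a metric space on $n$ points and an integer $m\le (n-1)/2$. The task is to find $m$ Hamiltonian cycles, no two sharing an edge, of minimum total length. Constant-factor approximations were known for $m\le 2$.

We give what are, to our knowledge, the first guarantees that do not depend on $m$. Adapting the private neighborhoods that Bhowmick, Inamdar and Varadarajan used for metric multi-covering, we reduce the problem to constructing a single closed walk on a set of clusters. This yields $m$ edge-disjoint tours, each of length at most $18/m$ times the optimal total. The same reduction gives constant factors for powers of distances and for the bottleneck objective. For the total length alone, we obtain a $3$-approximation for every $m$.

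## 1 Introduction

An instance of the metric $m$-PSP consists of a metric space $(V,d)$ with $|V|=n$ and a positive integer $m$. A *tour* is a Hamiltonian cycle of the complete graph on $V$, and an *$m$-packing* is a family of $m$ pairwise edge-disjoint tours. Write $d(H)$ for the total length of an edge set $H$. We seek an $m$-packing $H_1,\dots,H_m$ that minimizes $\sum_i d(H_i)$, and we denote the minimum by $\mathrm{OPT}$. Every point has $2m$ distinct neighbors in an $m$-packing, so we assume $n\ge 2m+1$. By Walecki's classical construction, this also suffices for feasibility.

We study three variants as well:

- The *min-max $m$-PSP* minimizes the length of the longest tour.
- The *power $m$-PSP* charges $d(u,v)^\alpha$ for an edge $uv$, where $\alpha\ge1$ is a constant.
- The *bottleneck $m$-PSP* minimizes the length of the longest edge used.

For $m=1$ these are NP-hard traveling salesman problems. Our aim is polynomial-time approximation when $m$ is part of the input.

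### 1.1 Prior Work

Krarup [17] introduced the problem in 1975. Lower bounds and exact methods were developed by De Kort [13] and by Duchenne, Laporte and Semet [14].

For $m=1$, the algorithm of Christofides and Serdyukov has ratio $3/2$, which was improved slightly in [16]. For $m=2$, Baburin, Gimadi and Korkishko [3] obtained essentially $9/4$. Ageev and Pyatkin [1] improved this to $2$, starting from two edge-disjoint spanning trees. De Berg, López Martínez and Spieksma [12] studied the min-max objective for two tours. When the length is to be *maximized*, a ratio of $5/6$ is known for general $m$ [15]. For minimization, we know of no earlier ratio independent of $m$.

**Connectivity relaxations.** The union of an $m$-packing is a simple, $2m$-regular, $2m$-edge-connected graph. Cheap graphs of this kind can be found with metric costs: see Chan, Fung, Lau and Yung [7] and Cornelissen et al. [11]. Cheriyan and Vetta [9] used nearest-neighbor and spanning-tree lower bounds, like ours, for metric vertex connectivity. These results do not produce tours, since a regular graph of high connectivity need not even be Hamiltonian [18].

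**Related Results.** Bhowmick, Inamdar and Varadarajan [5] obtained a ratio independent of $k$ for covering clients $k$ times by balls in a metric space. Their method is our starting point. We also use two tools from design theory. One is the amalgamation and detachment method of Hilton [19] and Nash-Williams [20], in the form given by Bahmanian and Rodger [4]. The other is the switching of edges between two vertices, as in Bryant, Horsley and Maenhaut [6]. We include proofs of the versions we need.

### 1.2 Our Results and Techniques

We give deterministic polynomial-time algorithms with the following guarantees, for all $m\le(n-1)/2$.

1. An $m$-packing in which *every* tour has length at most $18\,\mathrm{OPT}/m$. This is an $18$-approximation for the min-max $m$-PSP and for the $m$-PSP at once (Theorem 4).
2. A $3$-approximation for the $m$-PSP (Theorem 6).
3. A $72^\alpha/2$-approximation for the power $m$-PSP, and a $19$-approximation for the bottleneck $m$-PSP (Theorems 7 and 8).

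For $m\le2$, the earlier ratios for the total length remain better.

The idea we take from [5] is the following. Choose a net of points whose neighborhoods are disjoint, and treat the inner half of each neighborhood as private. The private halves supply the distinct resources that the different copies of a solution need, and the outer halves pay for using them. A $k$-fold problem then reduces to its $1$-fold version.

In our setting the resources are edges. We partition $V$ into clusters around net points and design one closed walk on the clusters, which we call a *pattern*. If the pattern does not overload any cluster or pair of clusters, it can be expanded into $m$ edge-disjoint tours.

It would be convenient if every cluster had $2m+1$ points, since each tour could then visit each cluster just once. This is too expensive. Take two groups of $2m$ nearly coincident points, at distance $1$ from each other. There is an $m$-packing with tours of length about $2$. However, the only such partition is a single cluster, with $2m$ points at distance about $1$ from its center.

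We therefore guarantee each cluster only a private half-neighborhood, that is, $m+1$ points. A small cluster has too few internal edges, so the pattern must leave it and return several times. We show that $m+1$ points are enough to accommodate these detours (Section 3), and that the outer half-neighborhood pays for them (Section 4).

The $3$-approximation of Section 5 needs no net. It applies the expansion step to two points at a time, along the edges of a spanning tree. It controls only the total length, and it does not give the guarantees in items 1 and 3.

## 2 Preliminaries

Let $B(v,r)=\{u\in V: d(u,v)\le r\}$. Let $d_1(v)\le\dots\le d_{n-1}(v)$ be the distances from $v$ to the other points, and put
$$\sigma(v)=\sum_{j=1}^{2m}d_j(v).$$
We write $\mathrm{mst}$ for the length of a minimum spanning tree of $V$. In a multigraph, a loop contributes $2$ to the degree.

### 2.1 Lower Bounds

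**Lemma 1.** $\sum_{v}\sigma(v)\le 2\,\mathrm{OPT}$ and $m\cdot\mathrm{mst}\le\mathrm{OPT}$.

*Proof.* In an $m$-packing, the edges at $v$ lead to $2m$ distinct points, so their total length is at least $\sigma(v)$. Summing over $v$ counts each edge twice. For the second bound, each tour contains a spanning tree. ∎

### 2.2 Patterns

**Definition 2.1.** Let $\mathcal C$ be a partition of $V$ into clusters. A *pattern* is a multigraph $G$ on the node set $\mathcal C$, with loops allowed, such that:

- **(P1)** $G$ is connected, and each cluster $C$ has degree $2|C|$;
- **(P2)** distinct clusters $C,C'$ are joined by at most $|C||C'|/m$ edges;
- **(P3)** each cluster $C$ has at most $\binom{|C|}{2}/m$ loops.

A tour *follows* $G$ if contracting every cluster, while keeping loops and parallel edges, turns the tour into $G$.

These conditions are clearly necessary for $m$ edge-disjoint tours to follow $G$. They are also sufficient, as a special case of the detachment theorem in [4]. Appendix A gives an algorithmic proof.

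**Theorem 2.** Given a pattern $G$, one can compute in polynomial time an $m$-packing whose tours all follow $G$.

## 3 Partitioning Points

Each cluster will have a *center* $c_C\in C$. We write $c(v)$ for the center of the cluster containing $v$, and set $\delta(v)=d(v,c(v))$. The length of an edge between two clusters is the distance between their centers, and loops have length $0$.

When there are at least two clusters, let $p(C)\ne C$ be a cluster whose center is nearest to $c_C$, and let $D(C)$ be the distance between the two centers. Define
$$\varphi(C)=\frac{|C|\,(2m+1-|C|)}{2m},\qquad b(C)=\max\{0,\lceil\varphi(C)\rceil-1\}.$$
Condition (P3) forces a pattern to enter $C$ at least $\varphi(C)$ times. Thus $b(C)$ is the number of visits needed after the first. This section proves the following lemma.

**Lemma 3.** Suppose that there are at least two clusters, each with at least $m+1$ points. Let $T$ be a Hamiltonian cycle on the clusters, consisting of two parallel edges if there are only two clusters. One can compute in polynomial time a pattern $G$ that contains $T$ and satisfies
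$$d(G)\le d(T)+2\sum_{C}b(C)D(C).$$

If $V$ is the only cluster, we use instead the pattern with $n$ loops. It satisfies (P3) because $n\ge 2m+1$.

We first describe the net that produces the clusters. The selection rule is the filtering step familiar from $k$-median algorithms [8].

**Claim 3.1.** Given $R:V\to\mathbb R_{\ge0}$, one can compute in polynomial time a partition with centers such that, for all clusters $C$ and points $v$:

- (a) $c(v)$ is a center nearest to $v$;
- (b) $B(c_C,R(c_C))\subseteq C$;
- (c) $\delta(v)\le 2R(v)$;
- (d) $R(c(v))\le 2R(v)$.

*Proof.* Scan the points in nondecreasing order of $R$. Make $v$ a center if no earlier center lies within distance $2R(v)$ of it. Afterwards assign each point to a nearest center, which gives (a).

Distinct centers $c,c'$ satisfy
$$d(c,c')>2\max\{R(c),R(c')\}.\tag{1}$$
Hence every point of $B(c,R(c))$ is strictly closer to $c$ than to any other center. This gives (b).

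For each $v$ there is a center $c'$, possibly $v$ itself, with $R(c')\le R(v)$ and $d(v,c')\le 2R(v)$. This gives (c), and it gives (d) if $c(v)=c'$. Otherwise (1) yields
$$2R(c(v))<d(c(v),c')\le\delta(v)+d(v,c')\le 4R(v).\qquad∎$$

We call the points of $B(c_C,R(c_C))$ the *private points* of $C$.

### 3.1 Computing a Pattern

A cluster would like to make its additional visits from $p(C)$. But many clusters may have the same nearest cluster, which cannot absorb them all. Algorithm 1 therefore lets such clusters serve one another in pairs.

**Algorithm 1: BuildPattern$(\mathcal C,T)$**

1. Set $G\leftarrow T$.
2. For $t=1,\dots,\lfloor m/2\rfloor$:
   - Let $S_t=\{C: b(C)\ge t\}$, and let $J_t$ be an empty simple graph on $\mathcal C$.
   - For each cluster $P$, divide $\{C\in S_t: p(C)=P\}$ into pairs, with at most one cluster left over. In $J_t$, join the two members of each pair. Join the leftover cluster to $P$, unless that edge is already present.
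   - Add two copies of every edge of $J_t$ to $G$.
3. Add loops at each cluster $C$ until its degree is $2|C|$. Return $G$.

**Claim 3.2.** Each $J_t$ has maximum degree at most $2$, and every member of $S_t$ has degree at least $1$ in it. Moreover, $d(J_t)\le\sum_{C\in S_t}D(C)$.

*Proof.* A member of $S_t$ receives one edge as a paired or leftover cluster. Any cluster receives at most one further edge, in the role of $P$. The edge of a pair $\{C,C'\}$ has length at most $D(C)+D(C')$, by the triangle inequality through $c_P$. The edge of a leftover cluster $C$ has length $D(C)$. ∎

### 3.2 Edge Availability

We now check that the clusters contain enough edges for $m$ copies of $G$. This is where the lower bound $|C|\ge m+1$ is used.

**Claim 3.3.** Every cluster satisfies $b(C)\le\lfloor m/2\rfloor$.

*Proof.* The function $x(2m+1-x)$ decreases for $x\ge m+1$. Therefore $\varphi(C)\le (m+1)/2$, and $\lceil (m+1)/2\rceil-1=\lfloor m/2\rfloor$. ∎

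**Claim 3.4.** Algorithm 1 returns a pattern.

*Proof.* After Step 2, the degree of $C$ is $2x(C)$, where $x(C)=1+\sum_t\deg_{J_t}(C)$. By Claim 3.3, $C$ belongs to exactly $b(C)$ of the sets $S_t$. Claim 3.2 then gives
$$\varphi(C)\le 1+b(C)\le x(C)\le 1+2\lfloor m/2\rfloor\le |C|.$$
So Step 3 is well defined and adds $|C|-x(C)$ loops. Since $G$ contains $T$, it is connected, and (P1) holds.

The number of loops at $C$ is at most
$$|C|-\varphi(C)=\frac{|C|(|C|-1)}{2m},$$
which is (P3).

Two distinct clusters are joined by at most two edges of $T$ and at most two edges for each $t$. The total is at most
$$m+2<\frac{(m+1)^2}{m}\le\frac{|C||C'|}{m},$$
which is (P2). ∎

Finally, Claim 3.2 gives $d(G)=d(T)+2\sum_t d(J_t)\le d(T)+2\sum_C b(C)D(C)$. Lemma 3 follows.

## 4 Solving the $m$-PSP

**Algorithm 2: PackTours$(V,d,m)$**

1. Compute the clusters of Claim 3.1 with $R(v)=\sigma(v)/m$.
2. If there is one cluster, let $G$ consist of $n$ loops. Otherwise, double a minimum spanning tree of $V$ and shortcut an Euler tour to a cycle $T$ through the centers. Let $G=\text{BuildPattern}(\mathcal C,T)$.
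3. Return the $m$-packing that Theorem 2 produces from $G$.

The outer half of the neighborhood of $v$ gives
$$R(v)\ge\frac1m\sum_{j=m+1}^{2m}d_j(v)\ge d_m(v).$$
Each cluster therefore has at least $m+1$ private points, and Lemma 3 applies.

### 4.1 Approximation Guarantee

We charge the additional visits to a cluster to the points of that cluster.

**Claim 4.1.** If there are at least two clusters, then every cluster $C$ satisfies $2b(C)D(C)\le 4\sum_{v\in C}R(v)$.

*Proof.* If $|C|\ge 2m+1$ then $b(C)=0$. So suppose that $j=2m+1-|C|$ is positive, and write $c=c_C$.

For any $y\notin C$, Claim 3.1(a) gives
$$D(C)\le d(c,c(y))\le d(c,y)+\delta(y)\le 2d(c,y).$$
At most $|C|-1$ of the $2m$ nearest neighbors of $c$ lie in $C$. Thus
$$\text{at least } j \text{ of these neighbors are at distance at least } D(C)/2 \text{ from } c.\tag{2}$$
It follows that $jD(C)\le2\sigma(c)=2mR(c)$. Using $b(C)\le\varphi(C)=|C|j/(2m)$ and then Claim 3.1(d), we obtain
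$$2b(C)D(C)\le\frac{|C|\,jD(C)}{m}\le 2|C|R(c)\le4\sum_{v\in C}R(v).\qquad∎$$

**Theorem 4.** Algorithm 2 runs in polynomial time and returns an $m$-packing in which every tour $H$ satisfies
$$d(H)\le\frac8m\sum_v\sigma(v)+2\,\mathrm{mst}\le\frac{18}{m}\,\mathrm{OPT}.$$
In particular, it is an $18$-approximation for both the $m$-PSP and the min-max $m$-PSP.

*Proof.* Each step takes polynomial time. Every edge $uv$ of $H$ satisfies
$$d(u,v)\le\delta(u)+d(c(u),c(v))+\delta(v).\tag{3}$$
Since $H$ follows $G$ and has degree $2$ at each point, $d(H)\le 2\sum_v\delta(v)+d(G)$.

By Claim 3.1(c), the first term is at most $4\sum_vR(v)$. By Lemma 3 and Claim 4.1,
$$d(G)\le 2\,\mathrm{mst}+4\sum_vR(v).$$
This also holds for a single cluster, where $d(G)=0$. Adding the two bounds gives the first inequality, and Lemma 1 gives the second.

The longest tour of any $m$-packing has length at least $\mathrm{OPT}/m$, which proves the min-max guarantee. ∎

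**Remark.** Let $\Gamma$ be any simple $2m$-edge-connected graph on $V$. It has minimum degree at least $2m$, and by the Nash-Williams–Tutte theorem it contains $m$ edge-disjoint spanning trees. Hence Lemma 1 holds with $d(\Gamma)$ in place of $\mathrm{OPT}$, and each of our tours has length at most $18\,d(\Gamma)/m$.

## 5 A 3-Approximation for the Total Length

A *$k$-factor* is a simple $k$-regular graph on $V$. In particular, a $2$-factor is a set of disjoint cycles covering $V$. The next lemma merges cycles in $m$ different $2$-factors at once, without making the factors overlap. The switching operation is in the spirit of [6]. What we need in addition is a bound on its cost.

**Lemma 5.** Let $F_1,\dots,F_m$ be edge-disjoint $2$-factors, and let $u\ne v$ be points. One can compute in polynomial time edge-disjoint $2$-factors $F'_1,\dots,F'_m$ such that:

- (a) for each $i$, the cycles of $F'_i$ have the same vertex sets as those of $F_i$, except that the sets containing $u$ and $v$ are united if they are different;
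- (b) $\sum_i d(F'_i)\le\sum_i d(F_i)+2m\,d(u,v)$.

### 5.1 Algorithm

1. Compute a minimum-length $2m$-factor $F$. One exists because $n\ge 2m+1$, and it can be found by weighted matching [21].
2. Decompose $F$ into $2$-factors $F_1,\dots,F_m$, using Petersen's theorem [21].
3. For each edge $uv$ of a minimum spanning tree of $V$, in any order, replace the current $2$-factors by those of Lemma 5.

### 5.2 Approximation Guarantee

*Proof of Lemma 5.* Let $\Omega$ be the set of the $4m$ edge ends at $u$ and $v$ in $\bigcup_iF_i$. We will reattach each of them to $u$ or $v$. Every edge stays in its own factor, and ends at other points do not move.

In $F_i$, cut the cycle or cycles through $u$ and $v$ at these two points. This leaves exactly two *arcs*. They are either two $u$–$v$ paths, or a closed arc at $u$ and a closed arc at $v$. Define two matchings on $\Omega$:

- $M_1$ pairs the two extreme ends of each arc. It is a perfect matching.
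- $M_2$ pairs the end at $u$ of $ux$ with the end at $v$ of $vx$, whenever $x\notin\{u,v\}$ and both edges lie in $\bigcup_i F_i$.

Each component of the multigraph $M_1+M_2$ is a path or an even cycle, possibly of length two. So we can label $\Omega$ with $u$ and $v$ in such a way that matched ends get different labels. The labels of each component may be flipped independently. In each path component, choose them so that one of its two extreme elements is labeled with the point where it currently lies. Now reattach every end to its label.

*The union remains simple.* If $uv$ is present, it is an arc by itself, and so it remains the edge $uv$. If $x$ was adjacent to both $u$ and $v$, then $M_2$ ensures that it still has exactly one edge to each. Every other point outside $\{u,v\}$ has at most one edge to $\{u,v\}$. Thus no loops or parallel edges arise, within a factor or between factors.

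*Property (a).* Because of $M_1$, both arcs of $F_i$ become $u$–$v$ paths, and their interiors are unchanged. Together they form a single cycle. The other cycles of $F_i$ are untouched.

*Property (b).* The edge $uv$, and the pairs of edges $\{ux,vx\}$ described above, remain in the union, although such a pair may exchange factors. So the total length changes only when an end not covered by $M_2$ moves. Such an end is an extreme element of a path component.

Every component has at least two elements, so there are at most $2m$ components. In each path component, at most one extreme element moves. By the triangle inequality, moving one end between $u$ and $v$ adds at most $d(u,v)$ to the length. ∎

**Theorem 6.** The algorithm of Section 5.1 runs in polynomial time and returns an $m$-packing of total length at most $d(F)+2m\cdot\mathrm{mst}\le3\,\mathrm{OPT}$.

*Proof.* By Lemma 5(a), two points that lie on a common cycle of a factor continue to do so after every later step. At the end, the endpoints of every spanning-tree edge lie on a common cycle in every factor. Each factor is therefore a tour, and the factors are edge-disjoint.

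Summing Lemma 5(b) over the tree edges bounds the total length by $d(F)+2m\cdot\mathrm{mst}$. The union of an optimal packing is a $2m$-factor, so $d(F)\le\mathrm{OPT}$. Lemma 1 bounds the second term by $2\,\mathrm{OPT}$. ∎

## 6 The Power and Bottleneck Problems

In Section 5, an edge may be lengthened many times, which is harmful for these two objectives. In Algorithm 2, each end of an edge is displaced only once, from a center to a point of its cluster. We need only change the function $R$ and the cycle $T$.

### 6.1 Algorithm

Let $M$ be a minimum spanning tree of $V$, rooted arbitrarily. Contract the clusters in $M$ and choose a spanning tree $M'$ of the result. Each edge of $M'$ comes from an edge $uv\in M$, and it has length $d(c(u),c(v))$.

We use the following fact [22, 2]. For a tree with at least two nodes, one can compute in polynomial time a cyclic order of its nodes with two properties. The tree path between consecutive nodes has at most three edges, and these paths together use every tree edge exactly twice.

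Run Algorithm 2 with $T$ obtained from $M'$ in this way, and with $R$ as specified below.

### 6.2 Approximation Guarantee

Write $d^\alpha(H)=\sum_{e\in H}d(e)^\alpha$. Let $\mathrm{OPT}_\alpha$ be the minimum of $\sum_i d^\alpha(H_i)$ over all $m$-packings.

**Theorem 7.** For each constant $\alpha\ge1$, one can compute in polynomial time an $m$-packing in which every tour $H$ satisfies $d^\alpha(H)\le\frac12\,72^\alpha\cdot\mathrm{OPT}_\alpha/m$.

*Proof.* Put $L=\mathrm{OPT}_\alpha/m$, and define $R$ by
$$R(v)^\alpha=\frac1m\sum_{j=1}^{2m}d_j(v)^\alpha.$$
Again $R(v)\ge d_m(v)$, so Lemma 3 applies. The tree $M$ also minimizes $d^\alpha$, so the proof of Lemma 1 gives $\sum_vR(v)^\alpha\le2L$ and $d^\alpha(M)\le L$. By Claim 3.1(c),
$$\sum_v\delta(v)^\alpha\le2^{\alpha+1}L.$$

We next bound $d^\alpha(G)$, which is zero if there is only one cluster. Let $uv\in M$, where $v$ is the child of $u$. Claim 3.1(a) gives $\delta(u)\le d(u,v)+\delta(v)$, and hence $d(c(u),c(v))\le2(d(u,v)+\delta(v))$. Each point is the child in at most one edge, so
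$$d^\alpha(M')\le2^{2\alpha-1}(1+2^{\alpha+1})L\le\tfrac54\,8^\alpha L.$$
By convexity and the choice of $T$,
$$d^\alpha(T)\le2\cdot3^{\alpha-1}d^\alpha(M')\le\tfrac56\,24^\alpha L.$$

The proof of Claim 3.2 gives $d^\alpha(J_t)\le2^{\alpha-1}\sum_{C\in S_t}D(C)^\alpha$. For a cluster with $j=2m+1-|C|>0$, statement (2) gives $jD(C)^\alpha\le2^\alpha mR(c_C)^\alpha$. Therefore
$$2b(C)D(C)^\alpha\le2^\alpha|C|R(c_C)^\alpha\le4^\alpha\sum_{v\in C}R(v)^\alpha.$$
The remaining clusters have $b(C)=0$. Summing, we get $2\sum_td^\alpha(J_t)\le8^\alpha L$.

Finally, (3) and convexity yield
$$d^\alpha(H)\le3^{\alpha-1}\Big(2\sum_v\delta(v)^\alpha+d^\alpha(G)\Big)\le3^{\alpha-1}\Big(4\cdot2^\alpha+\tfrac56\,24^\alpha+8^\alpha\Big)L.$$
Both $4\cdot 2^\alpha$ and $8^\alpha$ are at most $24^\alpha/3$. The right-hand side is thus at most $\frac12\,72^\alpha L$. ∎

**Theorem 8.** The bottleneck $m$-PSP has a polynomial-time $19$-approximation.

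*Proof.* Let $\lambda$ be the optimal value, and take $R(v)=d_{2m}(v)$. The edges of length at most $\lambda$ form a connected graph of minimum degree at least $2m$. So $R(v)\le\lambda$ for all $v$, and all edges of $M$ have length at most $\lambda$.

Every cluster has at least $2m+1$ private points. Hence $b(C)=0$ for all $C$, and every non-loop edge of $G$ belongs to $T$. Since $\delta(v)\le2\lambda$, the edges of $M'$ have length at most $5\lambda$, and those of $T$ have length at most $15\lambda$. By (3), every edge of every tour has length at most $19\lambda$. ∎

## Appendix A. The Proof of Theorem 2

The argument follows the method of [19, 20, 4], with connectivity maintained by means of wings as in [10]. We use a standard rounding fact.

> Let $\mathcal A$ and $\mathcal B$ be laminar families on a finite set $\Omega$, and let $h$ be a positive integer. One can compute in polynomial time a set $Z\subseteq\Omega$ such that $\lfloor|A|/h\rfloor\le|Z\cap A|\le\lceil|A|/h\rceil$ for all $A\in\mathcal A\cup\mathcal B$.

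Indeed, the incidence matrix of two laminar families is totally unimodular [21], and the vector with all entries $1/h$ satisfies these bounds.

*Proof of Theorem 2.* We maintain a multigraph $K$ whose edges are colored $1,\dots,m$ and whose nodes $w$ have positive integer sizes $\eta(w)$. It satisfies two invariants:

- **(I1)** Each color class $K_i$ is connected and spanning, and has degree $2\eta(w)$ at every node $w$.
- **(I2)** Counting all colors, distinct nodes $w,z$ are joined by at most $\eta(w)\eta(z)$ edges, and $w$ has at most $\binom{\eta(w)}2$ loops.

Initially $K$ consists of $m$ copies of $G$, one in each color, and $\eta(C)=|C|$. The invariants hold by (P1)–(P3).

Suppose that some node $w$ has size $h\ge2$. Let $\Omega$ be the set of edge ends at $w$, and let $\Omega_i$ consist of those of color $i$. Partition $\Omega_i$ into *wings* as follows. The two ends of a loop form a wing. For each component of $K_i-w$, the ends at $w$ of the color-$i$ edges leading to that component form a wing. Every wing is nonempty and of even size, since $K_i$ is connected and has even degrees.

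Let $\mathcal A$ consist of the sets $\Omega_i$ and all the wings. Let $\mathcal B$ be the partition of $\Omega$ according to the node at the other end of the edge, so that all loop ends form one part. Choose $Z$ by the rounding fact. Move the ends in $Z$ to a new node $w'$ of size $1$, and reduce the size of $w$ to $h-1$.

*Checking (I1).* Since $|\Omega_i|=2h$, exactly two ends of each color move. So the degrees are correct. A wing $W$ loses at most $\lceil|W|/h\rceil\le|W|/2$ ends, and therefore keeps an end at $w$. Every component of the old $K_i-w$ thus stays attached to $w$, and no loop moves entirely to $w'$. In color $i$, the node $w'$ is adjacent to $w$ or to one of these components. Hence $K_i$ remains connected.

*Checking (I2).* Suppose that $w$ was joined to $z\neq w$ by $\mu\le h\,\eta(z)$ edges. Then $w'$ receives at most $\lceil\mu/h\rceil\le\eta(z)$ of them. The node $w$ keeps at most
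$$\mu-\lfloor\mu/h\rfloor=\lceil\mu(h-1)/h\rceil\le(h-1)\eta(z).$$

Suppose that $w$ had $\ell\le\binom h2$ loops. At most $\lceil2\ell/h\rceil\le h-1$ of them become edges $ww'$, and $w'$ has no loops. The number of loops left at $w$ is at most
$$\ell-\lfloor2\ell/h\rfloor=\lceil\ell(h-2)/h\rceil\le\binom{h-1}2.$$

After fewer than $n$ such steps, all nodes have size $1$. By (I2), $K$ is then a simple graph. By (I1), each color class is a Hamiltonian cycle. Identify the $|C|$ nodes that came from a cluster $C$ with the points of $C$, in any order. Contracting the clusters undoes all the steps, so each of the $m$ edge-disjoint tours follows $G$. ∎
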